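\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\Orb}{\mathbb O}
\newcommand{\Str}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\Weyl}{\mathbb A}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[One-dimensional representations via a flat connection]
{One-dimensional representations of finite $W$-algebras via a flat connection}
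\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification}. Primary 17B35.
Secondary 17B08, 53D55.}

\begin{abstract}
Let $e$ be a nilpotent element of a complex simple Lie algebra $\g$. Premet
proved that the finite $W$-algebra $U(\g,e)$ has a one-dimensional
representation fixed by the component group of the centraliser of $e$. He also
proved that for rigid $e$ every one-dimensional representation is fixed, and
that there is only one precisely when $\g_e$ is perfect. We give a short proof
of this theorem. Existence follows, for all orbits at once, from Fedosov's
iteration on the orbifold obtained by adding to the orbit of $e$ its boundary
in codimension two. The same iteration, applied to a vector bundle of rank two,
yields a second representation when $e$ is rigid and $\g_e$ is not perfect. No
highest weights, Kazhdan--Lusztig cells or terminalisations are needed.
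\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\g$ be a complex simple Lie algebra, $G$ the simply connected group with
Lie algebra $\g$, and $\{e,h,f\}$ an $\mathfrak{sl}_2$-triple in $\g$. Write
$\Orb$ for the adjoint orbit of $e$ and $G_e$, $\g_e$ for its centralisers. The
reductive group $C(e)=G_e\cap G_f$ acts on the finite $W$-algebra $U(\g,e)$.
Its action on the set $\E$ of one-dimensional representations of $U(\g,e)$
factors through $\Gamma=C(e)/C(e)^\circ$; see \cite{P07}. (The centre of $G$
acts trivially, so the adjoint group would serve equally well.) By results of
Losev \cite{Lo10,Lo11}, the points of $\E^\Gamma$ correspond to the
multiplicity-free primitive ideals of $U(\g)$ with associated variety
$\overline{\Orb}$, and these ideals are completely prime.

Premet conjectured in \cite{P07} that $\E$ is never empty. For classical $\g$
this follows from work of R.~Brylinski \cite{Bry} and Losev \cite{Lo10}. The
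conjecture was reduced in \cite{P10} to {\it rigid} orbits, those which are not
induced from a proper Levi subalgebra, and many of these were settled by
computer in \cite{GRU}. Premet and Topley \cite{PT} proved that
$\E^\Gamma\ne\varnothing$ for induced orbits. The final result is due to Premet
\cite[Theorem~A]{P14}.

\medskip

\noindent{\bf Theorem~A.} {\it For every nilpotent element $e$ of a complex
simple Lie algebra $\g$ the following are true.
\begin{itemize}
\item[(1)] The set $\E^\Gamma$ is non-empty.
\smallskip
\item[(2)] For rigid $e$ one has $\E=\E^\Gamma$.
\smallskip
\item[(3)] For rigid $e$ one has $|\E|=1$ if and only if $\g_e=[\g_e,\g_e]$.
\end{itemize}}

\medskip

The proof in \cite{P14} builds on the papers just mentioned. It goes through
the $34$ nonzero rigid orbits of the exceptional Lie algebras and finds for
each a highest weight satisfying a criterion of Losev. Six of these orbits have
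imperfect centralisers, and for them a second weight has to be found. Premet
and Stewart \cite{PS2} later completed the proof that $|\E|=2$ in these six
cases. All proofs of (3) known to us depend on such weights or on explicit
relations in $U(\g,e)$.

For part (1) there is also a geometric proof, due to Losev \cite{Lo18,Lo22},
and it is the closest precedent for the present paper. It starts from a
$\mathbb Q$-factorial terminalisation of $\operatorname{Spec}\C[\Orb]$, supplied
by the minimal model programme or by case-by-case results of Namikawa and Fu.
The smooth locus is quantised by the theory of Bezrukavnikov and Kaledin
\cite{BK}. One then lifts the grading and the moment map, takes global
sections, and passes to $U(\g,e)$ by the restriction functor for
Harish-Chandra bimodules.

We keep one idea from that proof: the Cohen--Macaulay property kills
$H^2(\Str)$ on the complement of a subset of codimension $4$ (see also
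\cite[Lemma~12]{Na}). But $\operatorname{Spec}\C[\Orb]$ is itself an orbifold
outside such a subset, so it need not be resolved. Nor do we need a sheaf of
algebras. It suffices to solve one Maurer--Cartan equation on the orbifold,
invariantly under a maximal compact subgroup of $G$. The value of the solution
at the single point $e$ is a homomorphism from $\g$ to a Weyl algebra, and
Whittaker reduction turns it into a character of $U(\g,e)$. This proves (1) in
Section~3, with no use of induction or classification of orbits.

The argument works with coefficients in a vector bundle, and this gives (3). If
$e$ is rigid and $\g_e$ is not perfect, then $\Orb$ has boundary in codimension
$2$, which is the zero locus of a section of a rank $2$ bundle. In Section~4 we
show that the equality $|\E|=1$ would force a certain $2\times2$ matrix over
the first Weyl algebra to be nilpotent, which it is not. Parts (2) and (3) use
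the description of $[\g_e,\g_e]$ for rigid $e$ by Yakimova \cite{Y} and
de~Graaf \cite{dG}, as does \cite{P14}. Part (3) also uses a few facts on five
further centralisers, collected in Subsection~\ref{4.1}.

The iteration in Section~3 is Fedosov's \cite{Fe}, in the Dolbeault form of
Nest and Tsygan \cite{NT}. Versions for orbifolds and for holomorphic bundles
appear in \cite{Pf} and \cite{BH}, and the way in which an invariant connection
lifts a moment map is well known; cf.\ \cite{GR}. The rank $2$ bundle comes from
Serre's construction. The argument of Proposition~\ref{ab} is that of
\cite[Proposition~11]{PT} and \cite[Proposition~2.1]{P14}. We prove all of these
in the form required.

\section{\bf Preliminaries}

\subsection{}\label{2.1}
Theorem~A is clear for $e=0$, so let $e\ne0$. Let $(\,\cdot\,,\cdot\,)$ be the
Killing form, $\chi=(e,\,\cdot\,)$, and $\g(i)$ the $i$-eigenspace of $\ad h$.
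Put $\m=\bigoplus_{i\le-2}\g(i)$, $\n=\bigoplus_{i\le-1}\g(i)$ and
$\m_\chi=\{x-\chi(x)\mid x\in\m\}$. We use the Gan--Ginzburg realisation
\cite{GG}
$$W:=U(\g,e)=\big(U(\g)/U(\g)\m_\chi\big)^{\ad\n},$$
in which the product and the action of $C(e)$ are inherited from $U(\g)$. Let
$\{a_i\}$, $\{a^i\}$ be dual homogeneous bases of $\g$. The Casimir element
$\Omega=\sum a_ia^i$ gives a central $C(e)$-invariant element of $W$.

For the Kazhdan filtration, $\gr W$ is the Poisson algebra $\C[e+\g_f]$. Its
grading is non-negative, and its positive part is the maximal ideal
$\mathfrak M$ of the point $e$. Moreover, $\mathfrak M/\mathfrak M^2\cong\g_e$
as Lie algebras; see \cite[Theorem~4.6]{P02} and \cite[Theorem~4.1]{GG}. In
particular, the largest commutative quotient $W^{\rm ab}$ of $W$ is finitely
generated.

\begin{prop}\label{ab}
If $\g_e=\C e+[\g_e,\g_e]$, then $\E=\E^\Gamma$. If $\g_e=[\g_e,\g_e]$, then
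$|\E|\le1$.
\end{prop}

\begin{proof}
The symbol of $\Omega$ is the function $y\mapsto(y,y)$, whose class in
$\mathfrak M/\mathfrak M^2$ is $2e$. So in the first case the symbols of
$\Omega$ and of commutators span $\mathfrak M/\mathfrak M^2$, and hence generate
$\gr W$. Then $W^{\rm ab}$ is generated by the invariant element $\Omega$. In
the second case $\Omega$ can be omitted, and $W^{\rm ab}$ is spanned by $1$.
\end{proof}

\subsection{}\label{2.2}
If $e$ is rigid, then $\g_e=\C e+[\g_e,\g_e]$. Furthermore, $\g_e$ is perfect
unless $\Orb$ is one of the six orbits in the second column of Table~1 in
Subsection~\ref{4.1}. This is proved in \cite{Y} for classical $\g$, and by
computer in \cite[Section~2]{dG} for exceptional $\g$; see also \cite{PS1}.

Thus Proposition~\ref{ab} gives part (2) of Theorem~A, and together with (1) it
gives the ``if'' half of (3). It remains to prove (1), and to show that
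$|\E|\ne1$ for the six orbits.

\subsection{}\label{2.3}
Let $\pi\colon X\to\overline{\Orb}$ be the normalisation. By a theorem of Hinich
\cite{Hi} and Panyushev \cite{Pa}, the affine variety $X$ is Gorenstein and has
rational singularities. It consists of finitely many $G$-orbits, all of even
dimension. Let $Z$ be the union of those of codimension $2$ and put
$Y=\Orb\cup Z$. Since $X$ is Cohen--Macaulay and $X\setminus Y$ has codimension
at least $4$,
\begin{equation}\label{van}
H^1(Y,\Str)=H^2(Y,\Str)=0.
\end{equation}
This holds in the Zariski topology by the depth criterion for local cohomology.
It holds in the classical topology by Cartan's Theorem~B and Scheja's analytic
form of that criterion \cite{Sch}.

The group $G$ is transitive on each component of $Z$. So near a point of $Z$
the space $X$ is analytically the product of a ball and a surface germ with a
rational Gorenstein singularity. Such a germ is $\C^2/F$ for a finite, possibly
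trivial, subgroup $F\subset{\rm SL}_2(\C)$. Thus $Y$ is a complex orbifold. Its
charts $U\to U/F$ along $Z$ are products of two balls, and the preimage of $Z$,
again denoted by $Z$, is cut out by the coordinates $s_1,s_2$ of $\C^2$.

Bundles, forms and connections on $Y$ are understood in the orbifold sense,
that is, as $F$-equivariant objects on the charts. Partitions of unity and
Dolbeault's theorem remain available, by averaging over $F$. As $U\setminus Z$
is simply connected, Hartogs' theorem shows that the action of $G$ lifts locally
to the charts. The Kirillov--Kostant form $\omega$ also extends to the charts.
It stays non-degenerate, because its top power cannot have a zero set of
codimension $2$.

For $x\in\g$ let $x_Y$ be the velocity field of the flow $\exp(tx)$,
$t\in\mathbb R$, and put $\mu_x(y)=(\pi(y),x)$. On $\Orb$, and by continuity on
$Y$, we have
\begin{equation}\label{mom}
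\omega(x_Y,x'_Y)=\mu_{[x,x']},\qquad \omega(x_Y,\,\cdot\,)=d\mu_x.
\end{equation}
By the first formula, $\omega|_Z$ is the pull-back of the Kirillov--Kostant form
of $\pi(Z)$. So $Z$ is a symplectic submanifold of each chart.

Fix a maximal compact subgroup $K$ of $G$ containing a maximal compact subgroup
$K_e$ of $C(e)$. Then $K_e$ maps onto $\Gamma$. For a $G$-equivariant
holomorphic vector bundle $M$ we write $H^i_K(Y,M)$ for the cohomology of the
complex of $K$-invariant smooth $M$-valued forms of type $(0,\bullet)$.
Averaging over $K$ shows that it is a direct summand of $H^i(Y,M)$. In
particular, $H^2_K(Y,\Str)=0$.

\section{\bf The case of an arbitrary nilpotent orbit}

Throughout this section $E$ is a $G$-equivariant holomorphic vector bundle of
rank $r$ on $Y$ such that
\begin{equation}\label{hyp}
H^2_K(Y,\End E)=0.
\end{equation}
Part (1) of Theorem~A requires only the case $E=\Str$.

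\subsection{}\label{3.1}
Let $V=\g/\g_e=T_e\Orb$, with the symplectic form
$\langle\bar x,\bar y\rangle=\chi([x,y])$. Let $\Weyl$ be the
$\C[\hbar]$-algebra generated by $V$ with relations
$uv-vu=\hbar\langle u,v\rangle$, completed for the grading in which $\deg V=1$
and $\deg\hbar=2$. Symmetrisation identifies it, as a vector space, with
$\widehat S(V)[[\hbar]]$. Put
$$B=\Mat_r(\Weyl),\qquad L=\Weyl\cdot1+\hbar B,\qquad
\{a,b\}=\hbar^{-1}(ab-ba)\quad(a\in L,\ b\in B).$$
Then $L=\prod_{k\ge0}L_k$ is a Lie algebra which acts on $B$ by derivations, and
the bracket has degree $-2$. We have $L_0=\C$, $L_1=V$ and
$L_2=S^2V\oplus\hbar\,\mathfrak{gl}_r$. We identify $L_2$ with the Lie algebra
of $H={\rm Sp}(V)\times{\rm GL}_r$, so that its action on $B$ is the
differential of the natural action of $H$.

Let $P\to Y$ be the principal $H$-bundle of pairs consisting of a symplectic
frame $V\to T_yY$ and a frame of $E_y$. The groups $F$ act freely on frames, so
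$P$ is a complex manifold, and $G$ acts on it. A smooth form on $P$ with values
in $L$ is called {\it tensorial} if it is horizontal and $H$-equivariant. Such
forms are the forms on $Y$ with values in the associated bundle. An example is
the tautological $V$-valued holomorphic $1$-form $\theta$, which satisfies
$\frac12\{\theta,\theta\}=\omega$.

Put $\delta=\{\theta,\,\cdot\,\}$. If $v\in V$ is regarded as the linear
function $\langle v,\,\cdot\,\rangle$ on $V$, then $-\delta$ is induced by the
de~Rham differential along the fibres of $TY$,
$$\Lambda^iT^*Y\otimes S^jT^*Y\longrightarrow
\Lambda^{i+1}T^*Y\otimes S^{j-1}T^*Y.$$

\begin{prop}\label{flat}
There is a $K$-invariant $1$-form $A=\theta+\alpha+\beta$ on $P$ such that
\begin{equation}\label{MC}
dA+\tfrac12\{A,A\}=\omega,
\end{equation}
where $\alpha$ is an $L_2$-valued connection form of type $(1,0)$ and $\beta$ is
tensorial with values in $\prod_{k\ge3}L_k$.
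\end{prop}

\begin{proof}
Connections of type $(1,0)$ exist by a partition of unity, and they can be
averaged over $K$. So there are invariant forms $A$ of the stated shape. For any
such $A$, the form $R(A)=dA+\frac12\{A,A\}-\omega$ is tensorial and invariant.
It is killed by $d_A=d+\{A,\,\cdot\,\}$, by the Bianchi identity.

Give a tensorial form of type $(i,l)$ with values in $L_k$ the {\it weight}
$i+k$. The bracket of forms of weights $w$ and $w'$ has weight $w+w'-2$. Let
$\nabla$ be the covariant derivative of $\alpha$. Then
$d_A=\delta+\nabla+\{\beta,\,\cdot\,\}$ and $\nabla^{0,1}=\bar\partial$. So
$d_A$ is the sum of the differential $\bar\partial+\delta$, which preserves
weights, and an operator which raises them. We also have
$$R(A)=\nabla\theta+\big(d\alpha+\tfrac12\{\alpha,\alpha\}\big)
+\delta\beta+\nabla\beta+\tfrac12\{\beta,\beta\}.$$
The torsion $\nabla\theta$ has type $(2,0)$ and the curvature of $\alpha$ has no
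$(0,2)$-part. Hence all components of $R(A)$ have weight at least $3$.

Contraction with the Euler field on the fibres of $TY$ anticommutes with
$\bar\partial$. Its anticommutator with $-\delta$ is multiplication by $i+j$ on
$\Lambda^iT^*Y\otimes S^jT^*Y$. So only the terms with $i=j=0$ contribute to the
cohomology of $\bar\partial+\delta$ on invariant tensorial forms. In weight
$w>0$ this cohomology is therefore zero for odd $w$, and is
$\hbar^{w/2}H^\bullet_K(Y,\End E)$ for even $w$. By \eqref{hyp} it vanishes in
degree $2$.

Suppose that $R(A)$ has lowest component $R_w$, of weight $w\ge3$. The Bianchi
identity gives $(\bar\partial+\delta)R_w=0$. Hence
$R_w=(\bar\partial+\delta)\gamma$ for an invariant tensorial $1$-form $\gamma$
of weight $w$. This form has values in $\prod_{k\ge2}L_k$ and its $L_2$-part has
type $(1,0)$, so $A-\gamma$ again has the stated shape. All components of
$$R(A-\gamma)=R(A)-d_A\gamma+\tfrac12\{\gamma,\gamma\}$$
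have weight greater than $w$. When this step is repeated, each $L_k$-component
of $A$ changes only finitely often, and the limit satisfies \eqref{MC}.
\end{proof}

\subsection{}\label{3.2}
Call a smooth $H$-equivariant function $b\colon P\to B$ {\it flat} if
$db+\{A,b\}=0$. The flat functions form an algebra. For $x\in\Lie(K)$ put
$$\phi(x)=\mu_x+A(x_P)\colon\ P\longrightarrow L,$$
and extend $\phi$ to $\g$ by $\C$-linearity. Since $A$ is invariant,
\begin{equation}\label{eqv}
\phi\big((\Ad k)x\big)(kq)=\phi(x)(q)\qquad(k\in K,\ q\in P).
\end{equation}
Since $\theta$ and $\alpha$ have type $(1,0)$, the components of $\phi(x)$ of
degrees $0,1,2$ are $\mu_x$, $\theta(x_P)$, $\alpha(x_P)$ for every $x\in\g$.

\begin{lemma}\label{hom}
The functions $\phi(x)$ are flat, and $\{\phi(x),\phi(y)\}=\phi([x,y])$.
\end{lemma}

\begin{proof}
We may take $x,y\in\Lie(K)$. Invariance and Cartan's formula give
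$(dA)(x_P,\,\cdot\,)=-d(A(x_P))$. Contracting \eqref{MC} with $x_P$ and using
\eqref{mom}, we get
$$-d(A(x_P))+\{A(x_P),A\}=d\mu_x,$$
which says that $\phi(x)$ is flat. Differentiating \eqref{eqv} gives
$x_P\,\phi(y)=-\phi([x,y])$. Now evaluate the equation
$d\phi(y)+\{A,\phi(y)\}=0$ on $x_P$.
\end{proof}

\subsection{}\label{3.3}
Fix a point $p\in P$ over $e$ whose tangent frame is the identity map of $V$.
Evaluation at $p$ gives a Lie algebra homomorphism $\phi_p\colon\g\to L$ with
$$\phi_p(x)=\chi(x)+\bar x+(\text{terms of degree}\ge2).$$
Let $x_1,\ldots,x_m$ be a basis of $\m$. Put $u_i=\phi_p(x_i)-\chi(x_i)$ and
$J=\sum Bu_i$. Since $\chi$ vanishes on $[\n,\m]\subset\m$, the derivations
$\{\phi_p(x),\,\cdot\,\}$ with $x\in\n$ preserve $J$. As in the definition of
$W$, the space of invariants
$$D=(B/J)^{\n}$$
inherits a product from $B$. Elements of $J$ have no constant term, so each
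element of $D$ has a well-defined constant term in $\Mat_r(\C)$.

\begin{lemma}\label{red}
The module $B/J$ has no $\hbar$-torsion, and $D$ is a nonzero free
$\C[[\hbar]]$-module of rank at most $r^2$.
\end{lemma}

\begin{proof}
As $\g_e\cap\n=0$, the vectors $\bar x_i\in V$ are linearly independent. So
modulo $\hbar$ the $u_i$ are part of a system of formal coordinates in
$\widehat S(V)$, and in particular form a regular sequence. Suppose that
$\hbar b=\sum b_iu_i$. By exactness of the Koszul complex,
$b_i=\sum_jc_{ij}u_j+\hbar b_i'$ with $c_{ij}=-c_{ji}$. Then
$$b=\tfrac12\textstyle\sum_{i,j}c_{ij}\{u_j,u_i\}+\sum_ib_i'u_i\in J,$$
which proves the first claim.

Let $\bar\m$ and $\bar\n$ be the images of $\m$ and $\n$ in $V$. The form on $V$
pairs the images of $\g(i)$ and $\g(-2-i)$, so it puts $\bar\n$ in duality with
$V/\bar\m$. Filter $B/(J+\hbar B)$ by order of vanishing. The associated graded
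space is $\Mat_r\big(S(V/\bar\m)\big)$. The lowest term of a nonzero
$\n$-invariant element is killed by all $\{\bar x,\,\cdot\,\}$ with $x\in\n$,
that is, by all partial derivatives. It is therefore a constant.

Thus an element of $D$ with zero constant term lies in $\hbar(B/J)$, and hence
in $\hbar D$ by the first claim. This shows that $D/\hbar D$ embeds in
$\Mat_r(\C)$. The ring $B$ is Noetherian and $\hbar$ lies in its radical, so
$B/J$ and $D$ are $\hbar$-adically separated. Consequently $D$ is generated over
$\C[[\hbar]]$ by at most $r^2$ elements. It is torsion-free, and it contains
$1\ne0$.
\end{proof}

Let $\kk$ be an algebraic closure of $\C((\hbar))$, choose $\hbar^{1/2}\in\kk$,
and denote extension of scalars from $\C[[\hbar]]$ to $\kk$ by a subscript. By
Lemma~\ref{hom}, the rule
$$x\longmapsto\hbar^{-1-i/2}\phi_p(x)\qquad(x\in\g(i))$$
defines an algebra homomorphism $U(\g)\to B_\kk$. It sends $\m_\chi$ into
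$J_\kk$, because $\chi$ vanishes on $\g(i)$ for $i\ne-2$. So it induces a
homomorphism
\begin{equation}\label{psi}
\psi\colon W\longrightarrow D_\kk .
\end{equation}

\subsection{}\label{3.4}
We now prove part (1) of Theorem~A. Take $E=\Str$, which satisfies \eqref{hyp}.
Then $D_\kk=\kk$ by Lemma~\ref{red}. If $k\in K_e$, then $kp=ph_k$ for some
$h_k\in H$, and \eqref{eqv} gives $\phi_p((\Ad k)x)=h_k\phi_p(x)$. Since $k$
preserves $\chi$ and the grading of $\g$, the automorphism $h_k$ of $B$
preserves $J$ and $D$. It is $\C[[\hbar]]$-linear, so
$\psi(kw)=h_k\psi(w)=\psi(w)$ for all $w\in W$.

Hence the commutators and the elements $kw-w$ generate a proper ideal of $W$.
The quotient by this ideal is a nonzero finitely generated commutative
$\C$-algebra, so it has a homomorphism to $\C$. This is a point of $\E$ fixed by
$K_e$, and therefore by $\Gamma$. \qed

\section{\bf The case of rigid orbits with imperfect centralisers}

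\subsection{}\label{4.1}
From now on $e$ is rigid and $\g_e=\C e\oplus[\g_e,\g_e]$. The closure diagrams
(see \cite{Sp} or \cite{FJLS}) show that $\overline{\Orb}$ contains exactly one
orbit $\Orb'$ of codimension $2$, the one given in Table~1. In particular
$Z\ne\varnothing$. Take $e'\in\Orb'$ and grade $\g_{e'}$ by means of an
$\mathfrak{sl}_2$-triple containing $e'$.

\begin{table}[htb]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\g$ & $\Orb$ & $\Orb'$ & $\g_{e'}(0)$ & $\g_{e'}(1)$\\ \hline
$\sf G_2$ & $\sf\widetilde A_1$ & $\sf A_1$ & $\sf A_1$ & $4$\\
$\sf F_4$ & $\sf\widetilde A_2+A_1$ & $\sf A_2+\widetilde A_1$ & $\sf A_1$ & $4$\\
$\sf E_8$ & $\sf A_5+A_1$,\ \ $\sf D_5(a_1)+A_2$ & $\sf A_4+A_3$ & $\sf A_1$ & $4$\\
$\sf E_7$ & $\sf (A_3+A_1)'$ & $\sf 2A_2+A_1$ & $\sf A_1+A_1$ & $4,\ 6$\\
$\sf E_8$ & $\sf A_3+A_1$ & $\sf 2A_2+A_1$ & $\sf A_1+G_2$ & $4,\ 14$\\ \hline
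\end{tabular}
\medskip
\caption{The last column gives the dimensions of the simple
$\g_{e'}(0)$-summands of $\g_{e'}(1)$.}
\end{table}

By \cite[Subsection~1.2 and Section~2]{dG} or \cite{PS1}, each of these five
algebras $\g_{e'}$ is perfect, and its radical
$\mathfrak u=\bigoplus_{i\ge1}\g_{e'}(i)$ is generated by $\g_{e'}(1)$. (In type
$\sf G_2$ the labels $\sf A_1$ and $\sf\widetilde A_1$ are interchanged in
\cite{dG}.)

The last two columns can be read off from \cite{LT}, or checked by hand as
follows. Let $[n]$ be the $n$-dimensional simple module over the
$\mathfrak{sl}_2$ containing $e'$. Then $\g_{e'}(0)$ and $\g_{e'}(1)$ are the
multiplicity spaces of $[1]$ and $[2]$ in $\g$. In the first three rows $e'$ is
regular in a maximal Levi subalgebra. The eigenspaces of its centre with weights
$1,2,\ldots$ are
\begin{align*}
{\sf G_2}:&\quad [2],\ \ [1],\ \ [2];\\
{\sf F_4}:&\quad [3]\otimes[2],\ \ [3]\otimes[3],\ \ [2],\ \ [3];\\
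{\sf E_8}:&\quad \Lambda^2[5]\otimes[4],\ \ [5]\otimes\Lambda^2[4],\ \
[5]\otimes[4],\ \ \Lambda^2[5],\ \ [4].
\end{align*}
In each list $[1]$ occurs once, in weight $2$, and $[2]$ occurs twice, in
weights $1$ and $3$. So $\g_{e'}(1)=S^3\C^2$.

In the last two rows write $\g={\sf G_2}\oplus\mathfrak a\oplus(\C^7\otimes T)$
with $\mathfrak a$ of type $\sf C_3$ or $\sf F_4$. Then $e'$ is the sum of a
long root vector of $\sf G_2$ and an even nilpotent element of $\mathfrak a$. We
have $\C^7=[2]\otimes\C^2\oplus[1]\otimes S^2\C^2$ and
$T=[5]\oplus[3]\otimes T_0$, where $T_0$ is the simple module of dimension $3$
or $7$ for the second factor of $\g_{e'}(0)$. So
$\g_{e'}(1)=S^3\C^2\oplus(\C^2\otimes T_0)$.

These data enter only through the following lemma.

\begin{lemma}\label{H1}
If $N$ is a $\g_{e'}$-module of dimension at most $2$, then $H^1(\g_{e'},N)=0$.
\end{lemma}

\begin{proof}
We may assume that $N$ is simple. Then the radical $\mathfrak u$ of the perfect
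algebra $\g_{e'}$ acts trivially on $N$. As $\g_{e'}(0)$ is semisimple, the
Hochschild--Serre sequence gives
$$H^1(\g_{e'},N)=\Hom_{\g_{e'}(0)}\big(\mathfrak u/[\mathfrak u,\mathfrak u],N\big)
=\Hom_{\g_{e'}(0)}\big(\g_{e'}(1),N\big),$$
and this is zero by Table~1.
\end{proof}

\subsection{}\label{4.2}
We next construct the bundle to which Section~3 will be applied.

\begin{lemma}\label{serre}
There is a $G$-equivariant bundle $E$ of rank $2$ on $Y$, with
$\Lambda^2E=\Str$, and an invariant section $s$ which vanishes exactly on $Z$,
and does so transversally. The element $e\in\g_e$ acts on the fibre $E_e$ as a
nonzero multiple of the endomorphism $\nu\colon v\mapsto(s\wedge v)s$.
\end{lemma}

\begin{proof}
We begin in the Zariski topology. By \eqref{van},
$$H^1(\Orb,\Str)\cong H^2_Z(Y,\Str)=H^0\big(Y,\mathcal H^2_Z(\Str)\big).$$
The subsheaf of $\mathcal H^2_Z(\Str)$ killed by the ideal of $Z$ is
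$\mathcal Ext^2(\Str_Z,\Str_Y)$. As $Y$ is Gorenstein and $Z$ is smooth, this is
a line bundle on $Z$, namely the ratio of the canonical bundles of $Z$ and $Y$.
Both of these are trivialised by powers of $\omega$. So the line bundle has an
invariant generator, which gives a nonzero class
$$\xi\in H^1(\Orb,\Str)^G=H^1(G_e,\C).$$
Let $0\to\Str\xrightarrow{s}E\to\Str\to0$ be the corresponding extension of
homogeneous bundles on $\Orb$. The algebra $\g_e$ acts on $E_e$ by
$x\mapsto d\xi(x)\nu$, where $d\xi$ is a nonzero character of $\g_e$. Since
$\g_e=\C e\oplus[\g_e,\g_e]$, we have $d\xi(e)\ne0$.

Now consider a chart $U$. The local cohomology of $\Str_U$ with finite order
poles along $Z$ is the free $\Str_Z$-module on the \v Cech classes
$s_1^{-i}s_2^{-j}$ with $i,j\ge1$. That of $U/F$ is its $F$-invariant part. The
class of $1/(s_1s_2)$ is invariant under $F\subset{\rm SL}_2(\C)$, is killed by
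the ideal of $Z$, and belongs to this basis. It therefore generates our line
bundle. So, after multiplying $s_1$ by a unit, we may identify our extension
over $U\setminus Z$ with the Koszul sequence
$$0\longrightarrow\Str\xrightarrow{\,(s_1,\,s_2)\,}\Str^2\longrightarrow\Str
\longrightarrow0.$$
Thus $E$ extends to $U$ as the trivial bundle, with $s=(s_1,s_2)$. By Hartogs'
theorem the transition maps, the actions of $F$ and $G$, and the trivialisation
of $\Lambda^2E$ extend as well.
\end{proof}

\begin{lemma}\label{unob}
The bundle $E$ satisfies \eqref{hyp}.
\end{lemma}

\begin{proof}
Let $M$ be $\Str$ or $E$. We first show that $H^1_K(Z,M|_Z)=0$. Forms on $Z$ are
$F$-invariant by convention, so they take values in the homogeneous subbundle
$M_0\subset M|_Z$ of $F$-fixed vectors. An invariant $\bar\partial$-closed
$(0,1)$-form defines a $K$-equivariant holomorphic extension of $\Str_Z$ by
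$M_0$. The action of $K$ on this extension complexifies to an action of $G$,
because the lifted vector fields are linear on the fibres and hence complete. So
on each orbit $G/G_z$ in $Z$ the extension comes from an extension of
$G_z$-modules. The group $G_z$ has finitely many components and its Lie algebra
is conjugate to $\g_{e'}$. By Lemma~\ref{H1} the extension splits. Hence the
form has a primitive, which we may average over $K$.

The Koszul complex $M\to M\otimes E\to M$ of $s$, placed in degrees $-2,-1,0$,
resolves $M|_Z$. So restriction of forms is a quasi-isomorphism from its total
Dolbeault complex to the Dolbeault complex of $M|_Z$. By averaging, the same is
true for invariant forms. The resulting spectral sequence has three columns, and
no higher differential meets the middle one. Hence the homology at the middle
term of
$$H^2_K(Y,M)\longrightarrow H^2_K(Y,M\otimes E)\longrightarrow H^2_K(Y,M)$$
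is a subquotient of $H^1_K(Z,M|_Z)=0$. Taking $M=\Str$ gives $H^2_K(Y,E)=0$.
Taking $M=E$ then gives $H^2_K(Y,E\otimes E)=0$, and $E\otimes E\cong\End E$.
\end{proof}

\subsection{}\label{4.3}
Apply Section~3 to this bundle, so that $r=2$. Flat functions allow us to carry
information from the point $e$ to the boundary $Z$.

\begin{lemma}\label{sec}
Let $b=\sum_{k\ge0}b_k$ be a $K$-invariant flat function, where $b_k$ has degree
$k$. Then $b_0$ is a holomorphic $G$-invariant section of $\End E$, and the
following hold.
\begin{itemize}
\item[(i)] If $b_0(p)=0$, then $b$ is divisible by $\hbar$.
\smallskip
\item[(ii)] If $b(p)\in J$, then $b=0$.
\smallskip
\item[(iii)] Suppose that $b_0$ vanishes to second order at $z\in Z$, and let
$q\in P$ lie over $z$. Then $b_1(q)=0$, and $b_2(q)$ is congruent modulo $\hbar$
to the quadratic Taylor term of $b_0$ at $z$.
\end{itemize}
\end{lemma}

\begin{proof}
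Let $\beta_j$ be the $L_j$-component of $\beta$. In degree $k$, flatness reads
\begin{equation}\label{rec}
-\delta b_{k+1}=\nabla b_k+\textstyle\sum_{j\ge3}\{\beta_j,b_{k+2-j}\}.
\end{equation}
For $k=0$ the $(0,1)$-part of this equation is $\bar\partial b_0=0$. Being
holomorphic and $K$-invariant, $b_0$ is $G$-invariant. So $b_0(p)=0$ implies
that $b_0=0$. Since $\delta$ is injective on $S^kT^*Y$ for $k>0$, part (i)
follows from \eqref{rec} by induction on $k$.

If $b(p)\in J$, then $b_0(p)=0$. So $b=\hbar b'$ with $b'$ flat and invariant,
and $b'(p)\in J$ by Lemma~\ref{red}. Repeating this gives (ii).

In (iii), the case $k=0$ of \eqref{rec} identifies $b_1$ with $\nabla b_0$,
which vanishes at $z$. The case $k=1$ then says that $-\delta b_2(q)$ is the
Hessian of $b_0$ at $z$.
\end{proof}

\begin{lemma}\label{weyl}
Let $u,v$ be generators of the first Weyl algebra with $uv-vu=1$. For no
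$t_1,\ldots,t_4\in\C$ is the matrix
$$\mathsf N=\begin{pmatrix}t_1-uv&t_2+u^2\\ t_3-v^2&t_4+vu\end{pmatrix}$$
nilpotent.
\end{lemma}

\begin{proof}
The Weyl algebra embeds in a division ring, so nilpotence would give
$\mathsf N^2=0$. The upper right entry of $\mathsf N^2$ is
$(t_1+t_4+1)u^2+t_2(t_1+t_4-1)$, and its vanishing forces $t_2=0$. The upper
left entry is then $t_1^2-(2t_1+1)uv+t_3u^2$, which is never zero.
\end{proof}

\subsection{}\label{4.4}
We can now finish the proof of Theorem~A. The function
$\sum\phi(a_i)\phi(a^i)$ is flat and $K$-invariant, and its constant term at $p$
is $(e,e)=0$. By Lemma~\ref{sec}(i) it equals $\hbar c$ for an invariant flat
function $c$. By the definition of $\psi$, the element $\hbar\,\psi(\Omega)$ is
the class of $c(p)$ in $D$.

The component of degree $2$ of $\hbar c(p)$ is
$$2\alpha(e_P)(p)+\textstyle\sum_i\bar a_i\bar a^i.$$
The sum lies in $S^2V$, because the tensor $\sum a_i\otimes a^i$ is symmetric.
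The vector $e_P(p)$ is vertical, and $\alpha$ sends it to the operator by which
$e$ acts on $V\oplus E_e$. Comparing coefficients of $\hbar$, we see that
$c_0(p)$ is twice the action of $e$ on $E_e$. By Lemma~\ref{serre} and
$G$-invariance,
$$c_0=\lambda\nu\quad\text{on }Y,\qquad\text{where }\lambda\in\C^\times.$$
In particular, $1$ and $c(p)$ have linearly independent constant terms, so
$\psi(\Omega)\notin\kk$.

The algebra $\kk\,\psi(W)\subset D_\kk$ has dimension at most $4$. It is not
isomorphic to $\Mat_2(\kk)$, since $\psi(\Omega)$ is central in it and is not a
scalar. Hence all its simple modules are one-dimensional.

Suppose that $\E=\{\eta\}$. Then $\Omega-\eta(\Omega)$ is nilpotent in
$W^{\rm ab}$, by the Nullstellensatz. So $\psi(\Omega)-\eta(\Omega)$ kills every
simple $\kk\,\psi(W)$-module, and is therefore nilpotent. Consider the invariant
flat function
$$b=\lambda^{-1}\big(c-\eta(\Omega)\hbar\big).$$
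We have just shown that $b(p)^l\in J$ for some $l$. By Lemma~\ref{sec}(ii),
$b^l=0$ on the whole of $P$.

Choose $z\in Z$ and trivialise $E$ on a chart at $z$ as in the proof of
Lemma~\ref{serre}. There
$$b_0=\nu=\begin{pmatrix}-s_1s_2&s_1^2\\-s_2^2&s_1s_2\end{pmatrix}.$$
Let $q\in P$ be a point over $z$ with this frame of $E_z$, and let $u,v\in V$
correspond to $ds_1,ds_2$ under the tangent frame of $q$. Since $Z$ is
symplectic, $\langle u,v\rangle\ne0$. By Lemma~\ref{sec}(iii), the lowest
component of $b(q)$ is
$$b_2(q)=\begin{pmatrix}-uv&u^2\\-v^2&vu\end{pmatrix}
+\hbar\begin{pmatrix}t_1&t_2\\t_3&t_4\end{pmatrix}$$
for some $t_i\in\C$. It is nilpotent, because $b(q)$ is. Its entries lie in the
subalgebra generated by $u$, $v$ and $\hbar$, where we may specialise $\hbar$ to
$\langle u,v\rangle^{-1}$. The result contradicts Lemma~\ref{weyl}.

Thus $|\E|\ne1$. In view of Subsections~\ref{2.2} and~\ref{3.4}, Theorem~A is
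proved. \qed

\begin{rem}
The paper \cite{P14} contains more than Theorem~A: it gives explicit highest
weights for the primitive ideals attached to the rigid orbits in exceptional
types. Our argument does not produce these weights, nor the upper bound
$|\E|\le2$ of \cite{PS2}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BH} V. Baranovsky and G. Huey, {\it Obstructions to deformation
quantization of bundles}, {\tt arXiv:2607.12910}.

\bibitem{BK} R. Bezrukavnikov and D. Kaledin, {\it Fedosov quantization in
algebraic context}, Mosc. Math. J. {\bf 4} (2004), 559--592.

\bibitem{Bry} R. Brylinski, {\it Dixmier algebras for classical complex
nilpotent orbits via Kraft--Procesi models}, Progress in Math., Vol.~213,
Birkh\"auser, Boston, 2003, pp.~49--67.

\bibitem{Fe} B.V. Fedosov, {\it A simple geometrical construction of deformation
quantization}, J. Differential Geom. {\bf 40} (1994), 213--238.

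\bibitem{FJLS} B. Fu, D. Juteau, P. Levy and E. Sommers, {\it Generic
singularities of nilpotent orbit closures}, Adv. Math. {\bf 305} (2017), 1--77.

\bibitem{GG} W.L. Gan and V. Ginzburg, {\it Quantization of Slodowy slices},
Int. Math. Res. Not. (2002), no.~5, 243--255.

\bibitem{GRU} S. Goodwin, G. R\"ohrle and G. Ubly, {\it On $1$-dimensional
representations of finite $W$-algebras associated to simple Lie algebras of
exceptional type}, LMS J. Comput. Math. {\bf 13} (2010), 357--369.

\bibitem{dG} W.A. de Graaf, {\it Computations with nilpotent orbits in
{\sf SLA}}, {\tt arXiv:1301.1149}.

\bibitem{GR} S. Gutt and J. Rawnsley, {\it Natural star products on symplectic
manifolds and quantum moment maps}, Lett. Math. Phys. {\bf 66} (2003), 123--139.

\bibitem{Hi} V. Hinich, {\it On the singularities of nilpotent orbits}, Israel
J. Math. {\bf 73} (1991), 297--308.

\bibitem{LT} R. Lawther and D.M. Testerman, {\it Centres of centralizers of
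unipotent elements in simple algebraic groups}, Mem. Amer. Math. Soc. {\bf 210}
(2011).

\bibitem{Lo10} I. Losev, {\it Quantized symplectic actions and $W$-algebras},
J. Amer. Math. Soc. {\bf 23} (2010), 35--59.

\bibitem{Lo11} I. Losev, {\it Finite dimensional representations of
$W$-algebras}, Duke Math. J. {\bf 159} (2011), 99--143.

\bibitem{Lo18} I. Losev, {\it Quantizations of regular functions on nilpotent
orbits}, Bull. Inst. Math. Acad. Sin. (N.S.) {\bf 13} (2018);
{\tt arXiv:1505.08048}.

\bibitem{Lo22} I. Losev, {\it Deformations of symplectic singularities and orbit
method for semisimple Lie algebras}, Selecta Math. (N.S.) {\bf 28} (2022);
{\tt arXiv:1605.00592}.

\bibitem{Na} Y. Namikawa, {\it Flops and Poisson deformations of symplectic
varieties}, Publ. Res. Inst. Math. Sci. {\bf 44} (2008), 259--314.

\bibitem{NT} R. Nest and B. Tsygan, {\it Deformations of symplectic Lie
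algebroids, deformations of holomorphic symplectic structures, and index
theorems}, Asian J. Math. {\bf 5} (2001), 599--635.

\bibitem{Pa} D.I. Panyushev, {\it Rationality of singularities and the
Gorenstein property for nilpotent orbits}, Funct. Anal. Appl. {\bf 25} (1991),
225--226.

\bibitem{Pf} M.J. Pflaum, {\it On the deformation quantization of symplectic
orbispaces}, Differential Geom. Appl. {\bf 19} (2003), 343--368.

\bibitem{P02} A. Premet, {\it Special transverse slices and their enveloping
algebras}, Adv. Math. {\bf 170} (2002), 1--55.

\bibitem{P07} A. Premet, {\it Enveloping algebras of Slodowy slices and the
Joseph ideal}, J. Eur. Math. Soc. {\bf 9} (2007), 487--543.

\bibitem{P10} A. Premet, {\it Commutative quotients of finite $W$-algebras},
Adv. Math. {\bf 225} (2010), 269--306.

\bibitem{P14} A. Premet, {\it Multiplicity-free primitive ideals associated with
rigid nilpotent orbits}, Transform. Groups {\bf 19} (2014), 569--641;
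{\tt arXiv:1310.3346}.

\bibitem{PS1} A. Premet and D.I. Stewart, {\it Rigid orbits and sheets in
reductive Lie algebras over fields of prime characteristic}, J. Inst. Math.
Jussieu {\bf 17} (2018), 583--613.

\bibitem{PS2} A. Premet and D.I. Stewart, {\it The number of multiplicity-free
primitive ideals associated with the rigid nilpotent orbits},
{\tt arXiv:2211.14581}.

\bibitem{PT} A. Premet and L. Topley, {\it Derived subalgebras of centralisers
and finite $W$-algebras}, Compos. Math. {\bf 150} (2014), 1485--1548.

\bibitem{Sch} G. Scheja, {\it Fortsetzungss\"atze der komplex-analytischen
Cohomologie und ihre algebraische Charakterisierung}, Math. Ann. {\bf 157}
(1964), 75--94.

\bibitem{Sp} N. Spaltenstein, {\it Classes Unipotentes et Sous-groupes de
Borel}, Lecture Notes in Math., Vol.~946, Springer, Berlin, 1982.

\bibitem{Y} O. Yakimova, {\it On the derived algebra of a centraliser}, Bull.
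Sci. Math. {\bf 134} (2010), 579--587.

\end{thebibliography}

\end{document}
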